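# Minkowski valuations for the transitive linear groups, with values in arbitrary representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abardia classified the continuous, translation invariant, $\mathrm{SL}(2,\mathbb C)$-equivariant Minkowski valuations on $\mathbb C^2$ with values in $\mathbb C^2$ or its dual. We replace the target by an arbitrary finite-dimensional representation, and the group by any special linear group over $\mathbb R,\mathbb C,\mathbb H$, any real or complex symplectic group, or $\mathrm{Spin}(9,1)$. In real dimension $n\ge3$, every such valuation is a sum of Minkowski valuations of degrees $0$, $1$, $n-1$ and $n$. We give an explicit classification for all irreducible targets and many reducible ones. Two exceptional operators appear in each of the quaternionic and octonionic planes.

## 1. Introduction

Let $\mathcal K(V)$ be the space of nonempty compact convex subsets of a real vector space $V$. Throughout, $n=\dim_{\mathbb R}V\ge3$, and $(G,V)$ is one of the following:

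- $\mathrm{SL}(m,\mathbb F)$ on $\mathbb F^m$, with $m\geq2$ and $\mathbb F=\mathbb R,\mathbb C,\mathbb H$ (scalars act on the right);
- $\mathrm{Sp}(2m,\mathbb F)$ on $\mathbb F^{2m}$, with $\mathbb F=\mathbb R,\mathbb C$;
- the connected group $\mathrm{Spin}(9,1)$ on $\mathbb O^2=\mathbb R^{16}$.

These are the connected semisimple linear groups without compact factors that are transitive on $V\setminus\{0\}$; see [Kr]. We do not use the completeness of the list. Note that $\mathrm{Sp}(2,\mathbb C)=\mathrm{SL}(2,\mathbb C)$.

For a finite-dimensional real representation $U$ of $G$, let $\mathcal M(U)$ be the set of continuous, translation invariant Minkowski valuations $Z:\mathcal K(V)\to\mathcal K(U)$ with $Z(gK)=gZK$ for all $g\in G$.

### Previous results

For $\mathrm{SL}(n,\mathbb R)$, Ludwig [L] determined $\mathcal M(V)$ and $\mathcal M(V^*)$. For $\mathrm{SL}(m,\mathbb C)$ this was done by Abardia and Bernig [AB] and Abardia [A1] when $m\ge3$, and by Abardia [A2] when $m=2$.

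Henkel and Wannerer [HW] introduced arbitrary targets and proved Theorem A below for $G=\mathrm{SL}(n,\mathbb R)$. For $\mathrm{SL}(m,\mathbb C)$, Abardia-Evéquoz, Böröczky, Domokos and Kertész [ABDK] showed that continuous, translation invariant, equivariant valuations with values in symmetric tensors of positive rank vanish.

### Results

**Theorem A.** *Let $U$ be any finite-dimensional real representation of $G$. Every $Z\in\mathcal M(U)$ has a unique decomposition*
$$ZK=C_0+Z_1K+Z_{n-1}K+\operatorname{vol}(K)\,C_n ,$$
*where $C_0,C_n$ are convex bodies in the fixed space $U^G$ and $Z_k\in\mathcal M(U)$ is homogeneous of degree $k$. The values of $Z_1$ and $Z_{n-1}$ lie in the sum of the subrepresentations isomorphic to $V$ or $V^*$.*

We write $h(K,\cdot)$ for the support function and $\mathcal V$ for the mixed volume. A *centered measure* is a finite nonnegative Borel measure $\mu$ on a unit sphere with $\int\theta\,d\mu(\theta)=0$.

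Let $\mathbb F$ be associative, let $\mu$ be a centered measure on the sphere of $\mathbb F^a$, and let $C\in\mathcal K(\mathbb F^b)$. Define
$$h(D_\mu K,\xi)=\int h(K\theta,\xi)\,d\mu(\theta),\qquad h(\Pi_CK,u)=\mathcal V(K[n-1],uC),$$
where $K\theta=\{(x\theta_1,\dots,x\theta_a):x\in K\}$, and $uC=\{\sum u_ic_i:c\in C\}$ for $u\in V^b$. Clearly $D_\mu\in\mathcal M(V^a)$ and $\Pi_C\in\mathcal M((V^*)^b)$. For $\mathbb F=\mathbb R$, the $\Pi_C$ are the higher-order projection bodies of [HLPRY].

Now let $G$ be $\mathrm{SL}(2,\mathbb H)$ or $\mathrm{Spin}(9,1)$, acting on $\mathbb F^2$ with $\mathbb F=\mathbb H$ or $\mathbb O$. Its maximal compact subgroup is $G_c=\mathrm{Sp}(2)$ or $\mathrm{Spin}(9)$. Identify $V^*$ with $V$ as a Euclidean space, with unit ball $B$ and unit sphere $S$. For $u\ne0$ choose $\kappa\in G_c$ with $\kappa(1,0)=u/|u|$, and put $j_u(\alpha)=|u|\,\kappa(\alpha,0)$. Then $\ell(u)=j_u(\mathbb F)$ is the $\mathbb F$-line through $u$. Define
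$$h(D^\natural K,u)=|u|\int_{S\cap\ell(u)^\perp}h(K,\eta)\,d\eta,\qquad h(\Pi^\natural K,u)=|u|\,\mathcal V\big(K[n-1],B\cap\ell(u)^\perp\big).$$
For $\mathbb F=\mathbb O$, and for $\mu$ and $C\subset\mathbb O$ invariant under the rotations of $\mathbb O$ fixing $1$, we also define
$$h(D_\mu K,u)=\int h(K,j_u\bar\theta)\,d\mu(\theta),\qquad h(\Pi_CK,u)=\mathcal V(K[n-1],j_uC).$$
For $\mathbb F=\mathbb H$ we have $j_u\alpha=u\alpha$, and the last two formulas agree with the earlier ones. That all four formulas define convex bodies is part of the next theorem.

**Theorem B.**

1. *Let $G=\mathrm{SL}(m,\mathbb F)$ with $m\ge3$, and let $V^a$ and $(V^*)^b$ be the isotypic parts of $U$ of types $V$ and $V^*$. Then $Z_1\in\mathcal M(V^a)$, and $Z_{n-1}=\Pi_C$ for some $C\in\mathcal K(\mathbb F^b)$. If $a<m$, then $Z_1=D_\mu$ for a centered measure $\mu$.*
2. *Let $G=\mathrm{Sp}(2m,\mathbb F)$, and let $\iota:V\to V^*$ be induced by the real part of the symplectic form. Then $\mathcal M(V^*)$ consists of the maps $\iota D_\mu+\Pi_C$, with $a=b=1$.*
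3. *Let $G=\mathrm{SL}(2,\mathbb H)$ or $\mathrm{Spin}(9,1)$. Then, with $a=b=1$ and $c\ge0$,*
$$\mathcal M(V)=\{D_\mu+c\,\Pi^\natural\},\qquad \mathcal M(V^*)=\{c\,D^\natural+\Pi_C\}.$$

*In all cases $\mu$ and $c$ are unique, and $C$ is unique up to translation.*

The main theorem of [A2] is the case $G=\mathrm{Sp}(2,\mathbb C)$, $U=V^*$, because centered measures on the circle are the area measures of planar convex bodies. Theorem A is new already for this group. It shows that $\mathbb R$ and $\mathbb C^2$ are the only irreducible targets admitting a nonzero valuation, and that degree $2$ occurs for no target.

Together the theorems determine $\mathcal M(U)$ for every $G$ and every irreducible $U$. For $\mathrm{SL}(m,\mathbb F)$ with $m\ge3$, they do so whenever $V$ occurs in $U$ fewer than $m$ times. For other targets containing several copies of $V$ or $V^*$, Theorem A holds, but we do not parametrize all its summands.

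The method rests on a system of differential equations satisfied by all valuations (Lemma 1). This is an analytic counterpart of the restrictions on Klain functions due to Alesker and Bernstein [AlB], which were used in [HW]. The system gives a Liouville theorem and a blow-up argument, which together exclude the intermediate degrees for all $G$ and $U$ at once.

## 2. Preliminaries

### Valuations

Let $\mathrm{Val}(V)$ be the space of continuous, translation invariant real valuations, and $\mathrm{Val}_k(V)$ its $k$-homogeneous part. We use the following results; see [S, Chapter 6] for background.

**(V1)** (McMullen, Hadwiger.) $\mathrm{Val}=\bigoplus_{k=0}^n\mathrm{Val}_k$. An element of $\mathrm{Val}_k$ restricts to a multiple of Lebesgue measure on each $k$-plane. Elements of $\mathrm{Val}_1$ are Minkowski additive. The $\mathrm{SL}(V)$-invariant elements are spanned by $1$ and $\operatorname{vol}$.

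**(V2)** (Klain [Kl], Schneider–Schuster [SS].) Let $\varphi\in\mathrm{Val}_k$ with $k<n$. If $\varphi$ vanishes on $k$-dimensional bodies, then $\varphi(-K)=-\varphi(K)$; so if also $\varphi\ge0$, then $\varphi=0$. If $\varphi$ vanishes on $(k+1)$-dimensional bodies, then $\varphi=0$.

**(V3)** (McMullen [M].) Each $\varphi\in\mathrm{Val}_{n-1}$ has the form $\varphi(K)=\int\sigma\,dS_K$. Here $S_K$ is the surface area measure, and $\sigma:V^*\to\mathbb R$ is continuous, positively $1$-homogeneous and unique up to a linear function. We call $\sigma$ a *density* of $\varphi$. For $T\in\mathrm{GL}(V)$, the valuation $K\mapsto\varphi(TK)$ has density $|\det T|\,\sigma(\nu\circ T^{-1})$.

**(V4)** If $\nu_1+\nu_2+\nu_3=0$, there are bodies $K_j$ with $\int\sigma\,dS_{K_j}\to\sum_i\sigma(\nu_i)$ for every density $\sigma$. This follows from Minkowski's existence theorem, after adding a small uniform measure.

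**(V5)** (Alesker [Al1].) The valuations $K\mapsto\mathcal V(K[k],M_1,\dots,M_{n-k})$ span a dense subspace of $\mathrm{Val}$ for locally uniform convergence.

### The groups

Each $G$ is connected, has simple Lie algebra $\mathfrak g$, and is transitive on $V\setminus\{0\}$ and $V^*\setminus\{0\}$. For a subspace $L\subset V$, regard $\operatorname{Hom}(V/L,L)$ as a subspace of $\operatorname{End}(V)$ and put
$$\mathfrak n(L)=\mathfrak g\cap\operatorname{Hom}(V/L,L).$$
There is an $\mathfrak{sl}_2$-triple $(e_+,e_0,e_-)$ in $\mathfrak g$ with the following property.

**(S)** The eigenspace decomposition of $e_0$ is $V=V_1\oplus V_0\oplus V_{-1}$. For each of the subspaces $L=V_{\pm1}$ and $L=V_{\pm1}\oplus V_0$, we have $\mathfrak n(L)x=L$ for all $x\notin L$.

For $\mathrm{SL}(m,\mathbb F)$, let $V_{\pm1}$ be the first and last $\lfloor m/2\rfloor$ coordinates. Then $\mathfrak n(L)=\operatorname{Hom}_{\mathbb F}(V/L,L)$. For the symplectic groups, take complementary Lagrangians. Then $\mathfrak n(L)$ consists of the symmetric matrices. For $\mathrm{Spin}(9,1)$, take the two copies of $\mathbb O$. Here $\mathfrak g$ contains $(x,y)\mapsto(\alpha y,0)$ and $(x,y)\mapsto(0,\alpha x)$ for all $\alpha\in\mathbb O$; see [Al2, §1].

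By duality, (S) also gives $\{p\circ A:A\in\mathfrak n(L)\}=(V/L)^*$ for each nonzero $p\in L^*$. Put $r=\dim_{\mathbb R}V_1$. If $n\ge4$, then $r\geq2$.

A *weight* is an eigenvalue of $e_0$. We write $\tau_t=\exp((\log t)e_0)$ for $t>0$. Elements of $\mathfrak n(V_1)$ and $\mathfrak n(V_1\oplus V_0)$ strictly raise weights in every finite-dimensional representation, and elements of the other two spaces strictly lower them. In particular, they all act nilpotently.

### Homogeneous components

Fix $Z\in\mathcal M(U)$. By (V1),
$$h(ZK,u)=\sum_{k=0}^nf_k(K,u),\qquad u\in U^*,$$
with $f_k(\cdot,u)\in\mathrm{Val}_k$. Each $f_k$ is a fixed linear combination of the functions $h(Z(jK),u)$, $0\le j\le n$. So it is jointly continuous and positively homogeneous in $u$, and $f_k(gK,gu)=f_k(K,u)$. Put
$$\delta_k(K;u,v)=f_k(K,u)+f_k(K,v)-f_k(K,u+v).$$
Since $\sum_k\lambda^k\delta_k\ge0$ for all $\lambda>0$, we have, as in [SS]:

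**(P)** For fixed $K,u,v$, the first and last nonzero terms of $\delta_0,\dots,\delta_n$ are positive.

Consequently, for each $k$-plane $E$ there is $C_E\in\mathcal K(U)$ with
$$f_k(K,u)=\operatorname{vol}_k(K)\,h(C_E,u)\quad(K\subset E),\qquad gC_E=|\det(g|_E)|\,C_E\quad(g\in G,\ gE=E).\tag{1}$$
If such a $g$ is diagonalizable on $U$ with positive eigenvalues, then $C_E$, being bounded, lies in its eigenspace for $|\det(g|_E)|$.

## 3. A Liouville theorem for valuations

**Lemma 1.** *Let $\varphi\in\mathrm{Val}(\mathbb R^n)$ and $K\in\mathcal K(\mathbb R^n)$. On $n\times n$ matrices $X$, let $Q=\partial_{ia}\partial_{jb}-\partial_{ib}\partial_{ja}$, where $\partial_{ia}=\partial/\partial X_{ia}$. Then, in the sense of distributions,*
$$Q^{2n}\varphi(XK)=0.$$

*Proof.* The equation is preserved by locally uniform limits. By (V5), we may assume that $\varphi=\mathcal V(\cdot[k],M_1,\dots,M_{n-k})$ with $k\ge1$, and that $K$ and the $M_i$ have support functions that are smooth away from $0$.

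For invertible $X$, the mixed volume $\varphi(XK)$ is a constant times the integral over $\nu\in S^{n-1}$ of $h(K,X^T\nu)$ multiplied by a mixed discriminant. Its arguments are the restrictions to $\nu^\perp$ of the Hessians of the $h(M_i,\cdot)$ and of $k-1$ copies of $X\,\nabla^2h(K,X^T\nu)\,X^T$.

Thus the integrand is a finite sum of terms $P(\nu,X)\,b(X^T\nu)$. Here $P$ is a polynomial in $X$ of degree at most $2k-2$ with bounded coefficients. The function $b$ is smooth away from $0$ and homogeneous of degree $2-k>-n$. These terms are locally integrable in $X$, uniformly in $\nu$, so by Fubini's theorem it suffices to treat a fixed $\nu$.

On functions of $X^T\nu$, the operator $\partial_{ia}$ acts as $\nu_i\partial_a$. Hence $Q$ annihilates $b(X^T\nu)$. If $Q^jT=0$ and $l$ is a linear function, then
$$Q^{j+1}(lT)=l\,Q^{j+1}T+(j+1)[Q,l]\,Q^jT=0.$$
Induction on the degree of $P$ finishes the proof. ∎

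Since $\varphi(XK)$ is continuous in $X$, the equation remains valid when entries not occurring in $Q$ are fixed.

**Lemma 2.** *Let $v\in V$ and $y\in V^*$ be nonzero, with $y(v)=0$, and put $S_t=1+t\,y(\cdot)v$. If $\varphi\in\mathrm{Val}(V)$ and $K$ has interior points, then $\varphi(S_tK)/|t|$ has the same finite limit as $t\to+\infty$ and as $t\to-\infty$. In particular, if $\varphi(S_tK)$ is a polynomial in $t$, it is constant.*

*Proof.* Choose $x\in V^*$ with $x(v)=1$, and let $\pi$ be the projection onto $\ker x$ along $v$. Put $\epsilon=\operatorname{sign}t$, $K_s=K\cap\{y=s\}$ and $\varphi(\emptyset)=0$. The valuation property gives $\varphi(S_tK)=\sum_{j\in\mathbb Z}c_j(t)$, where
$$c_j(t)=\varphi(S_tK\cap\{j\le\epsilon x\le j+1\})-\varphi(S_tK\cap\{\epsilon x=j\}).$$
These pieces have uniformly bounded diameter, so the $c_j(t)$ are uniformly bounded.

Let $s$ be interior to $y(K)$ and let $j=\lfloor|t|s\rfloor$. As $|t|\to\infty$,
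$$\pi\big(S_tK\cap\{\epsilon x=j+\vartheta\}\big)=\pi\big(K\cap\{y+x/t=(j+\vartheta)/|t|\}\big)\longrightarrow\pi K_s$$
uniformly in $\vartheta\in[0,1]$. So, up to translations, the two pieces tend to $\pi K_s+[0,v]$ and $\pi K_s$. If the distance from $s$ to $y(K)$ exceeds a constant times $1/|t|$, both pieces are empty. By dominated convergence,
$$\frac{\varphi(S_tK)}{|t|}=\int c_{\lfloor|t|s\rfloor}(t)\,ds\longrightarrow\int_{y(K)}\big(\varphi(\pi K_s+[0,v])-\varphi(\pi K_s)\big)\,ds.\qquad∎$$

**Proposition 3.** *Let $L$ be as in* (S) *and let $\varphi\in\mathrm{Val}(V)$. Suppose there is $N$ such that $t\mapsto\varphi((1+tA)K)$ is a polynomial of degree at most $N$ for all $A\in\mathfrak n(L)$ and all $K$. Then $\varphi$ is invariant under the whole group $1+\operatorname{Hom}(V/L,L)$.*

*Proof.* By continuity it suffices to consider $K$ with interior points. Put $\Phi(X)=\varphi((1+X)K)$ for $X\in\operatorname{Hom}(V/L,L)$. By (V1), $\Phi$ has polynomial growth.

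By Lemma 1, the Fourier transform $\widehat\Phi$ is supported on the functionals of rank at most one. These have the form $X\mapsto p(Xx)$ with $p\in L^*$ and $x\in V/L$.

For $A\in\mathfrak n(L)$ we have $1+X+tA=(1+tA)(1+X)$, so $\partial_A^{N+1}\Phi=0$. Hence $\widehat\Phi$ is also supported on the annihilator of $\mathfrak n(L)$. By (S), that annihilator contains no functional of rank one.

Thus $\operatorname{supp}\widehat\Phi\subset\{0\}$, and $\Phi$ is a polynomial. By Lemma 2 it is constant on every line whose direction has rank one. So it is constant. ∎

**Corollary 4.** *Every finite-dimensional $G$-invariant subspace of $\mathrm{Val}(V)$ lies in $\operatorname{span}\{1,\operatorname{vol}\}$.*

*Proof.* The spaces $\mathfrak n(L)$ act nilpotently on the subspace. So Proposition 3 applies to each of its elements, with $L=V_1$ and with $L=V_0\oplus V_{-1}$. The two resulting groups of block triangular matrices generate $\mathrm{SL}(V)$. Now use (V1). ∎

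This extends the vanishing result of [ABDK] quoted above to all our groups and representations.

## 4. The intermediate degrees

In this section $2\le k\le n-2$. For a decomposable $k$-vector $\xi=v_1\wedge\dots\wedge v_k$ and $u\in U^*$, put
$$\varphi_u=f_k(\cdot,u)+f_k(\cdot,-u),\qquad F(\xi,u)=\varphi_u([0,v_1]+\dots+[0,v_k]).$$
By (1), $F$ is well defined and is a seminorm in $u$. It is continuous, and
$$F(t\xi,u)=|t|F(\xi,u),\qquad F(g\xi,gu)=F(\xi,u).$$
Taking $g=\tau_t$ shows that
$$F(\xi,u)=0\quad\text{if $\xi$ and $u$ are weight vectors whose weights have nonzero sum.}\tag{2}$$

**Lemma 5.** *Let $\xi\neq0$ represent a $k$-plane $E_1\oplus E_0\oplus E_{-1}$ with $E_j\subset V_j$. Suppose that its weight $w=\dim E_1-\dim E_{-1}$ is nonnegative. Then $F(\xi,e_+u)=0$ for all $u\in U^*$.*

*Proof.* By (2), we may assume that $u=u_-$ has weight $-w-2$. Since $w\ge0$, the representation theory of $\mathfrak{sl}_2$ gives a vector $u_+$ of weight $-w+2$ with $e_-u_+=e_+u_-$. Put $c=F(\xi,e_+u_-)$ and $J=e_+-e_-$. By (2),
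$$F(\xi,Ju_+)=F(\xi,Ju_-)=c,\qquad F(\xi,J(u_++u_-))=0.\tag{3}$$
Consider
$$\Delta(\eta)=F(\eta,u_+)+F(\eta,u_-)-F(\eta,u_++u_-).$$
The triangle inequality gives $0\le\Delta(\eta)\le2\min\{F(\eta,u_+),F(\eta,u_-)\}$.

*Step 1: an upper bound.* Choose complements $E'_{\pm1}$ of $E_{\pm1}$ in $V_{\pm1}$. Extend each $X\in\operatorname{Hom}(E_1\oplus E_{-1},E'_1\oplus E'_{-1})$ by zero on $E'_1\oplus V_0\oplus E'_{-1}$, and put $\xi_X=\Lambda^k(1+X)\xi$. Write $X=(z,x,y)$, where
$$x:E_{-1}\to E'_1,\qquad y:E_1\to E'_{-1},$$
and $z$ consists of the two remaining blocks. Invariance under $\tau_t$ gives
$$F(\xi_{(z,x,y)},u_\pm)=t^{\pm2}F(\xi_{(z,t^2x,t^{-2}y)},u_\pm).$$
Take $t^2=|y|$ or $t^{-2}=|x|$, passing to the limit if the block vanishes. For $|z|,|x|,|y|\le1$ we obtain, with a constant $R$,
$$F(\xi_X,u_+)\le R|y|,\qquad F(\xi_X,u_-)\le R|x|.\tag{4}$$

*Step 2: blow-up.* On $\Omega=\{(z,x,y):|z|<1\}$ put
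$$\Theta_t(z,x,y)=t^{-1}\Delta(\xi_{(z,tx,ty)}).$$
We claim that $\Theta_t\to0$ in $L^1_{\rm loc}(\Omega)$ as $t\downarrow0$.

By (4), the family is locally bounded as $t\downarrow0$. Any weak-$*$ limit point $\Theta$ satisfies
$$0\le\Theta\le2R\min\{|x|,|y|\}.\tag{5}$$
The function $\Delta(\xi_X)$ is a fixed valuation evaluated at $(1+X)P$, for a fixed parallelotope $P$. An entry $x_\alpha$ of $x$ and an entry $y_\beta$ of $y$ are opposite corners of a $2\times2$ submatrix. Its other corners $z',z''$ are entries of $z$. So Lemma 1 gives
$$(\partial_{x_\alpha}\partial_{y_\beta}-t^2\partial_{z'}\partial_{z''})^{2n}\Theta_t=0.$$
Hence $\partial_{x_\alpha}^{2n}\partial_{y_\beta}^{2n}\Theta=0$ for all $\alpha,\beta$.

Pair $\partial_{y_\beta}^{2n}\Theta$ with a test function in $(z,y)$. The resulting function of $x$ is annihilated by every $\partial_{x_\alpha}^{2n}$, so it is a polynomial. By (5), it is bounded and is $O(|x|)$, so it vanishes. Thus $\partial_{y_\beta}^{2n}\Theta=0$ for all $\beta$.

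Now pair $\Theta$ with a test function in $(z,x)$. The result is a polynomial in $y$ that is bounded and is $O(|y|)$. Hence $\Theta=0$. Since $\Theta_t\ge0$, the claim follows.

*Step 3: a lower bound.* Suppose $c>0$. For $0<\varepsilon<1/4$ and small $t>0$, let
$$B_t=\{|z|<\varepsilon,\ |x|<\varepsilon t,\ |y|<\varepsilon t\}.$$
For $X\in B_t$ and $v\in\{u_+,u_-,u_++u_-\}$ we have
$$F(\exp(tJ)\xi_X,v)=F(\xi_X,v-tJv+O(t^2)).$$
By (4), this differs from $tF(\xi_X,Jv)$ by at most $R'(\varepsilon t+t^2)$, with $R'$ independent of $\varepsilon$ and $t$. By (3) and continuity, we can fix $\varepsilon$ so that
$$\Delta(\exp(tJ)\xi_X)\ge ct\qquad\text{for all small $t$ and all $X\in B_t$.}$$

The group $\exp(tJ)$ fixes $V_0$ pointwise and preserves $V_1\oplus V_{-1}$. So, for $t$ near $0$,
$$\exp(tJ)\xi_X=\lambda(t,X)\,\xi_{\Psi(t,X)},$$
where $\lambda$ and $\Psi$ are smooth, $\lambda(0,X)=1$ and $\Psi(0,X)=X$. For small $t$, the map $\Psi(t,\cdot)$ is injective on $B_t$, has Jacobian at least $1/2$, and moves points by $O(t)$. Also $0<\lambda\le2$.

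Divide the $x$ and $y$ coordinates of $\Psi(t,B_t)$ by $t$. The resulting sets lie in a fixed compact subset of $\Omega$, and their measures are bounded away from $0$. On them $\Theta_t\ge c/2$. This contradicts Step 2. ∎

**Proposition 6.** $F=0$.

*Proof.* Call a plane *upper* if it is comparable under inclusion with both $V_1$ and $V_1\oplus V_0$. Define *lower* planes in the same way using $V_{-1}$.

*Step 1: upper and lower planes.* An upper $k$-plane has the form
$$\operatorname{span}(v_1,\dots,v_p)\oplus E_0\oplus\operatorname{span}(v'_1,\dots,v'_q),$$
where $v'_1,\dots,v'_r$ is a suitable basis of $V_{-1}$, $v_i=e_+v'_i$, $E_0\subset V_0$, and
$$p-q=\min\{k,r,n-k\}\ge2.$$
Let $\xi_0$ represent $E_0$, and put
$$\xi=v_1\wedge\dots\wedge v_{p-1}\wedge v'_p\wedge\xi_0\wedge v'_1\wedge\dots\wedge v'_q.$$
Then $\xi$ has weight $p-q-2\ge0$. Moreover $\exp(te_+)\xi=\xi+t\xi'$, where $\xi'$ represents the given plane. By Lemma 5,
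$$F(\xi+t\xi',u)=F(\xi,\exp(-te_+)u)=F(\xi,u).$$
Dividing by $t$ and letting $t\to\infty$ gives $F(\xi',u)=0$. The triple $(e_-,-e_0,e_+)$ gives the same conclusion for lower planes.

*Step 2: all planes.* Suppose $F\neq0$. Among weight vectors $u$ with $F(\cdot,u)\ne0$, choose one of largest weight. Let $L$ be $V_1$ or $V_1\oplus V_0$.

For $A\in\mathfrak n(L)$, the vector $\exp(A)u-u$ is a sum of vectors of larger weight. Hence $F(\cdot,u)$ is invariant under $1+A$. By (V2), so is the even part of $\varphi_u$. Proposition 3 now shows that $F(\cdot,u)$ is invariant under both groups $1+\operatorname{Hom}(V/L,L)$.

These groups move a generic $k$-plane $E$ to a lower plane:

- If $k\le r$, then $E$ is a graph over a subspace of $V_{-1}$. Use $L=V_1\oplus V_0$.
- If $k\ge n-r$, then $E$ contains a graph over $V_0\oplus V_{-1}$. Use $L=V_1$.
- Otherwise, use $L=V_1$ to move $E$ into $V_0\oplus V_{-1}$. It then contains the graph of a map $X:V_{-1}\to V_0$, and we apply $1-X$.

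By Step 1 and continuity, $F(\cdot,u)=0$, a contradiction. ∎

**Proposition 7.** *$f_k=0$ for $2\le k\le n-2$.*

*Proof.* It suffices to prove $\delta_k=0$. Indeed, $f_k$ is then linear in $u$, so $\{f_k(\cdot,u):u\in U^*\}$ is a finite-dimensional invariant subspace of $\mathrm{Val}_k$. It vanishes by Corollary 4.

By Proposition 6, $C_E$ is a point for every $k$-plane $E$. Thus $\delta_k$ vanishes on bodies of dimension at most $k$, and is odd in $K$ by (V2).

Let $k\le n-3$ and $\dim K\le k+1$. Then $\delta_j(K;u,v)=0$ for all $j>k$. By (P), $\delta_k(\pm K;u,v)\ge0$, and oddness forces it to vanish. By (V2), $\delta_k=0$.

Now let $k=n-2$. By (V2) and transitivity, it suffices to consider bodies $K$ in one hyperplane $H\supset V_1\oplus V_0$. As in [SS, A2], we first use directions on which the term of degree $n-1$ vanishes.

If $v$ lies in the annihilator $C_H^\perp$, then $\delta_n(K;u,v)=\delta_{n-1}(K;u,v)=0$ for all $u$. By (P) and oddness, $\delta_{n-2}(K;u,v)=0$. It follows that, for arbitrary $u,v$, the valuation
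$$\psi=\delta_{n-2}(\cdot\,;u,v)\in\mathrm{Val}_{n-2}(H)$$
depends only on the classes of $u,v$ modulo $C_H^\perp$.

Since $\det(\tau_t|_H)=t$, (1) shows that $C_H$ lies in the weight $1$ space of $U$. For $A\in\mathfrak n(V_1)$, the element $\exp A$ preserves $C_H$. Since $A$ raises weights, $\exp A$ fixes $C_H$ pointwise. Therefore
$$\psi((1+A)K)=\psi(K),\qquad\psi(\tau_tK)=t\,\psi(K).\tag{6}$$

Apply (V3) in $H$. Using the weight decomposition, write a density of $\psi$ as $\sigma(p,q)$, with $p\in(V_1)^*$ and $q\in(H/V_1)^*$. By (6), the function $\sigma(p,q+p\circ A)-\sigma(p,q)$ is linear. It vanishes for $p=0$, so it does not depend on $q$.

For $p\ne0$, the functional $p\circ A$ is arbitrary by (S). Hence $q\mapsto\sigma(p,q)-\sigma(p,0)$ is additive, and therefore linear. It equals
$$\lim_{s\to\infty}s^{-1}\big(\sigma(p,sq)-\sigma(p,0)\big)=\sigma(0,q).$$
Thus $\sigma(p,0)$ is also a density of $\psi$. By (V3), $K\mapsto\psi(\tau_tK)$ has density $t\,\sigma(t^{-1}p,0)=\sigma(p,0)$. So $\psi(\tau_tK)=\psi(K)$, and (6) gives $\psi=0$. ∎

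## 5. Proof of Theorem A

**The decomposition.** By (1), $f_0=h(C_0,\cdot)$ and $f_n=\operatorname{vol}(K)\,h(C_n,\cdot)$ for $G$-invariant bodies $C_0,C_n$. The group $G$ is generated by the conjugates of $\exp(\mathbb Re_+)$. These subgroups have polynomial orbits, and bounded polynomial orbits are constant. Hence $C_0,C_n\subset U^G$.

Let $U'$ be the invariant complement of $U^G$. Write $u=u^0+u'$, where $u^0$ annihilates $U'$ and $u'$ annihilates $U^G$. Let $k\in\{1,n-1\}$.

If $v$ annihilates $U^G$, then $\delta_0(K;u,v)=\delta_n(K;u,v)=0$ for all $u$. Proposition 7 and (P) then give
$$\delta_k(K;u,v)\ge0.\tag{7}$$

If $E$ is a line in $V_1$, or a hyperplane containing $V_1\oplus V_0$, then $C_E$ lies in the weight $1$ space, and so in $U'$. By transitivity, $C_E\subset U'$ for all lines and hyperplanes. Thus the nonnegative valuation $\delta_k(\cdot\,;u^0,u')$ vanishes on $k$-dimensional bodies, and is zero by (V2). Also $f_k(\cdot,u^0)=0$ by Corollary 4, since $u^0$ is fixed by $G$.

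Consequently $f_k(K,u)=f_k(K,u')$, which is sublinear by (7). So $f_k$ is the support function of some $Z_k\in\mathcal M(U)$. Uniqueness follows from homogeneity.

**The targets.** Projecting onto irreducible summands, we may assume that $U$ is irreducible and that $Z=Z_k$ is not identically $\{0\}$.

If $C_E=\{0\}$ for one $k$-plane, then this holds for all $k$-planes by transitivity. Then $\delta_k=0$ by (V2), and $f_k=0$ by Corollary 4. So $C_E\ne\{0\}$ for all $E$.

Let $\mathsf{AN}$ be the solvable part of an Iwasawa decomposition of $G$. For $k=1$, let $E$ be spanned by a highest restricted weight vector of $V$. For $k=n-1$, let $E$ be the kernel of such a vector of $V^*$. Then $\mathsf{AN}$ acts on $\Lambda^kE$ by the highest restricted weight $\chi$ of $V$ or $V^*$, respectively.

By (1), $C_E$ lies in the $\chi$-weight space of $U$ and is preserved by $\mathsf N$. Hence $\mathsf N$ fixes it pointwise, and $\chi$ is the highest restricted weight of $U$.

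A real irreducible representation is determined by any irreducible constituent of its complexification. So it remains to list highest weights.

- For $\mathrm{SL}(m,\mathbb R)$ and $\mathrm{Sp}(2m,\mathbb R)$, restricted weights are ordinary weights, and $\chi$ determines $U$.
- For the complex groups, a highest weight $(\lambda',\lambda'')$ restricts to $\lambda'+\lambda''$. Since $\chi$ is fundamental, $\{\lambda',\lambda''\}=\{\chi,0\}$. Again $\chi$ determines $U$.
- For $\mathrm{SL}(m,\mathbb H)$, the weight $(\lambda_1\ge\dots\ge\lambda_{2m}=0)$ restricts to $(\lambda_1+\lambda_2,\dots,\lambda_{2m-1}+\lambda_{2m})$ modulo constant vectors. This is $(1,0,\dots,0)$ only for $\lambda=(1,0,\dots,0)$ and, when $m=2$, for $\lambda=(1,1,1,0)$. These give $V$ and $V^*$. The case $k=n-1$ is dual.
- For $\mathrm{Spin}(9,1)$, the weight $(\lambda_1\ge\dots\ge\lambda_4\ge|\lambda_5|)$ restricts to $\lambda_1$, and $\chi=\frac12$. This leaves the two half-spin representations $V$ and $V^*$.

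This proves Theorem A. It also shows that, for $\mathrm{SL}(m,\mathbb F)$ with $m\ge3$, degree $1$ forces $U\cong V$ and degree $n-1$ forces $U\cong V^*$. ∎

## 6. Proof of Theorem B

**Lemma 8.** *Let $\pi:V\to L$ be a projection, and let $\varphi\in\mathrm{Val}_1(V)$ satisfy $\varphi(K)=\varphi(\pi K)$. Suppose that every vector of $L$ lies in the image of some $A\in\operatorname{Hom}(V/L,L)$ for which $s\mapsto\varphi((1+sA)K)$ is convex for all $K$. Then*
$$\varphi(K)=\int h(\pi K,\eta)\,d\mu(\eta)$$
*for a unique centered measure $\mu$ on the unit sphere of $L^*$.*

*Proof.* Let $P\in\mathcal K(L)$ have an interior point $p$ relative to $L$, and let $q\in L$. Choose $A$ as in the hypothesis and $w\in\ker\pi$ with $Aw=q-p$. For $K=\operatorname{conv}(P\cup\{p+w\})$,
$$\varphi((1+sA)K)=\varphi\big(\operatorname{conv}(P\cup\{p+s(q-p)\})\big).$$
This function is convex and is constant near $s=0$. Hence $\varphi(\operatorname{conv}(P\cup\{q\}))\ge\varphi(P)$. By iteration and continuity, $\varphi$ is monotone on $\mathcal K(L)$.

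Since $\varphi$ is Minkowski additive, it defines a positive linear functional on differences of support functions. These are dense in the continuous functions on the sphere. The Riesz representation theorem gives a unique $\mu$, and translation invariance makes it centered. ∎

**Lemma 9.** *Let $\gamma:\mathbb R^d\to\mathbb R$ be continuous and positively $1$-homogeneous. If $x\mapsto\gamma(x)+\gamma(y-x)$ is convex for every $y$, then $\gamma$ is a support function.*

*Proof.* Let $\rho$ be a smooth, compactly supported probability density. The function $\tilde\gamma(x)=\int\gamma(z-x)\rho(z)\,dz$ is smooth. Averaging the hypothesis over $y=Rz$ shows that
$$\gamma(x)+R\big(\tilde\gamma(x/R)-\tilde\gamma(0)\big)$$
is convex. As $R\to\infty$, the second term tends to a linear function. ∎

### Part 1

By Section 5, $Z_1$ takes values in $V^a$ and $Z_{n-1}$ in $(V^*)^b$. Let $\nu_i(x)=\operatorname{Re}x_i$.

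**Degree $1$.** Assume $1\le a<m$. Put $\xi^0=(\nu_1,\dots,\nu_a)$ and $\varphi=f_1(\cdot,\xi^0)$. Let $\pi$ be the coordinate projection onto $L=\mathbb F^a\oplus0$. Let $g_t\in G$ multiply $L$ by $t$ and the other coordinates by $t^{-a/(m-a)}$. Then
$$\varphi(K)=\varphi(t^{-1}g_tK)\longrightarrow\varphi(\pi K)\qquad(t\to\infty).$$
For $A\in\operatorname{Hom}_{\mathbb F}(V/L,L)$, the function $\varphi((1+sA)K)=f_1(K,\xi^0+s\,\xi^0\circ A)$ is convex in $s$. So Lemma 8 applies.

Each $\eta\in L^*$ has the form $x\mapsto\sum_i\nu_i(x\theta_i)$ for a unique $\theta\in\mathbb F^a$. Thus $\varphi(K)=h(D_\mu K,\xi^0)$ for a unique centered $\mu$. The orbit of $\xi^0$ is dense because $a<m$, so $Z_1=D_\mu$.

**Degree $n-1$.** Regard $u\in V^b$ as an $m\times b$ matrix, and write $\nu u$ for the element $c\mapsto\nu(uc)$ of the real dual $Y=(\mathbb F^b)^*$. Let $\sigma_u$ be a density of $f_{n-1}(\cdot,u)$. The function
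$$T(\nu,\nu',u)=\sigma_u(\nu)+\sigma_u(\nu')+\sigma_u(-\nu-\nu')$$
does not depend on the choice of density and is $G$-invariant. It is sublinear in $u$ by (V4), and continuous in $(\nu,\nu')$. Pointwise convergence of finite convex functions is locally uniform, so $T$ is jointly continuous. Hence
$$\Gamma(\nu,\nu',u)=\sigma_u(\nu)+\sigma_u(\nu')-\sigma_u(\nu+\nu')=T(\nu,\nu',u)-T(\nu+\nu',0,u)$$
is continuous and $G$-invariant. It is positively $1$-homogeneous in $u$ and in $(\nu,\nu')$.

Take $g_t$ as above with $a=2$. Then $\Gamma(\nu_1,\nu_2,u)=\Gamma(\nu_1,\nu_2,t^{-1}g_tu)$. Letting $t\to\infty$ shows that this depends only on the first two rows of $u$, that is, on $(\nu_1u,\nu_2u)$. Since $m\ge3$, the orbit of $(\nu_1,\nu_2)$ is dense. So there is a continuous $\beta:Y\times Y\to\mathbb R$ with
$$\Gamma(\nu,\nu',u)=\beta(\nu u,\nu'u)\qquad\text{for all }\nu,\nu',u.$$

The triple $(\nu_1u,\nu_2u,\nu_3u)$ ranges over all of $Y^3$. It follows that $\beta$ is symmetric and positively homogeneous, that $\beta(sx,tx)=0$ for $s,t\ge0$, and that
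$$\beta(x,y)+\beta(x+y,z)=\beta(x,y+z)+\beta(y,z).$$
Therefore the operations
$$(s,x)+(t,y)=(s+t-\beta(x,y),\,x+y),\qquad\lambda(s,x)=(\lambda s,\lambda x)\quad(\lambda\ge0)$$
make $\mathbb R\times Y$ a real vector space, with negative scalars defined through additive inverses. The projection onto $Y$ is linear.

Choose a linear section $x\mapsto(\gamma(x),x)$. Then $\gamma$ is positively homogeneous and
$$\beta(x,y)=\gamma(x)+\gamma(y)-\gamma(x+y).$$
Expanding $x$ in a basis and using this identity shows that $\gamma$ is continuous.

Now $\nu\mapsto\sigma_u(\nu)-\gamma(\nu u)$ is additive and continuous, hence linear. So $\gamma(\nu u)$ is a density of $f_{n-1}(\cdot,u)$. Convexity of $T(\nu_1,\nu_2,\cdot)$ says that $\gamma(x)+\gamma(y)+\gamma(-x-y)$ is convex. By Lemma 9, $\gamma=\frac1nh(C,\cdot)$ for some $C\in\mathcal K(\mathbb F^b)$. Thus $Z_{n-1}=\Pi_C$. Since $\beta$ determines $\gamma$ up to a linear function, $C$ is unique up to translation.

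### A normal form for Parts 2 and 3

Let $U$ be $V$ or $V^*$. Take any $\mathfrak{sl}_2$-triple in $\mathfrak g$ whose weights on $V$ lie in $\{0,\pm1\}$; it need not satisfy (S). Fix a nonzero $u_0\in U^*$ of weight $1$. By transitivity, $Z$ is determined by the values $h(ZK,u_0)$. We claim that
$$h(ZK,u_0)=\int h(K,\eta)\,d\mu(\eta)+\mathcal V(K[n-1],C).\tag{8}$$
Here $\mu$ is a unique centered measure on the unit sphere of the weight $1$ space $(V^*)_1$, and $C\in\mathcal K(V_1)$ is unique up to translation.

For $k=1$ and $k=n-1$, the valuation $\varphi=f_k(\cdot,u_0)$ satisfies $\varphi(\tau_tK)=t^{-1}\varphi(K)$. By Theorem A,
$$s\mapsto\varphi((1+se_-)K)=f_k(K,u_0-se_-u_0)\quad\text{is convex.}\tag{9}$$

For $k=1$, let $t\to0$ in $\varphi(K)=\varphi(t\tau_tK)$. This shows that $\varphi$ factors through the projection onto $V_{-1}$. Lemma 8, with $A=e_-$, gives the first term of (8).

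For $k=n-1$, let $\sigma$ be a density of $\varphi$. By (V3), $\sigma(\nu)-\sigma(t\,\nu\circ\tau_t^{-1})$ is linear. Letting $t\to0$ shows that $\varphi$ has a density of the form $\gamma(\nu|_{V_1})$. The valuation in (9) then has density
$$\gamma\big(\nu|_{V_1}-s(\nu\circ e_-)|_{V_1}\big).$$
On the annihilator of $V_0$, the map $\nu\mapsto(\nu|_{V_1},(\nu\circ e_-)|_{V_1})$ is an isomorphism onto $(V_1)^*\times(V_1)^*$. Apply (V4) to the covectors corresponding to $(x,x')$, $(y-x,-x')$ and $(-y,0)$. We find that
$$s\mapsto\gamma(x-sx')+\gamma(y-x+sx')$$
is convex. Lemma 9 gives the second term of (8), and (V3) gives uniqueness.

### Part 2

Choose the triple acting on one hyperbolic $\mathbb F$-plane and trivially on its symplectic complement. Then $V_1$ and $(V^*)_1$ are $\mathbb F$-lines. Applying (8) to $\iota^{-1}Z_1\in\mathcal M(V)$ gives $\iota^{-1}Z_1=D_\mu$. Applying it to $Z_{n-1}\in\mathcal M(V^*)$ gives $Z_{n-1}=\Pi_C$. The converse is clear.

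### Part 3

Use the triple of (S), so that $V_1=\mathbb F\oplus0$ and $(V^*)_1=0\oplus\mathbb F$. Take $u_0$ of length $1$. Put $\mathsf N=\exp\mathfrak n(V_1)$. This group fixes $V_1$ and $(V^*)_1$ pointwise. By the Iwasawa decomposition $G=G_c\{\tau_t\}\mathsf N$, the stabilizer of $u_0$ is $M_0\mathsf N$, where $M_0$ is its stabilizer in $G_c$.

The group $M_0$ is $\mathrm{Sp}(1)$ or $\mathrm{Spin}(7)$. It is transitive on the unit sphere of $\ell(u_0)^\perp$. On $\ell(u_0)$ it acts trivially in the quaternionic case, and as $\mathrm{SO}(7)$ in the octonionic case.

Translate $C$ in (8) so that its Steiner point is $0$. By uniqueness, $\mu$ and $C$ are $M_0$-invariant. There are two cases.

- If $U=V$, then $\mu$ is supported in $\ell(u_0)$, and $C\subset\ell(u_0)^\perp$ is a ball.
- If $U=V^*$, then $C\subset\ell(u_0)$, and $\mu$ is uniform on the sphere of $\ell(u_0)^\perp$.

Equivariance under $G_c$ gives the stated formulas.

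Conversely, let $\mu$ and $C$ be $M_0$-invariant data as in (8). Define
$$f(K,gu_0)=\int h(K,g\eta)\,d\mu(\eta)+\mathcal V(K[n-1],gC),\qquad f(K,0)=0.$$
This is well defined, because $M_0\mathsf N$ preserves $\mu$ and $C$. It is $G$-invariant, and it is a translation invariant valuation in $K$. Taking $g\in G_c\{\tau_t\}$ gives the formulas of the introduction. So $f$ is continuous and positively homogeneous in its second variable.

It remains to prove convexity along each line $u'+su''$ with $u''\neq0$. By transitivity we may assume that $u''$ has weight $1$. By continuity we may assume that $u'=gu_0$ lies outside the weight $1$ space. By (S) or its dual form, there is $A\in\mathfrak n(V_1)$ with $Au'=u''$. Since $A^2=0$ on both $V$ and $V^*$,
$$f(K,u'+su'')=\int h\big(K,(1+sA)g\eta\big)\,d\mu(\eta)+\frac1n\int h\big((1+sA)gC,\nu\big)\,dS_K(\nu).$$
Both integrands are convex in $s$, and both measures are nonnegative. Hence $f(K,\cdot)$ is a support function, and it defines an element of $\mathcal M(U)$. ∎
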